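\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{thmUniv}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{problem}[lemma]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathbb{B}^2}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\pol}[1]{\mathsf{#1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{The length of a coherent path on a random polytope:\\ An elementary proof of the central limit theorem}
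\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Juhnke and Poullot proved a central limit theorem, with estimates for the expectation and the variance, for the length of a coherent path on the convex hull of $n$ uniform random points of $\Sph^{d-1}$, $d\ge4$. We give a short proof from Lyapunov's theorem for sums of independent variables. One integral gives the expectation, and its derivative gives the lower bound on the variance. The proof also improves both variance bounds and covers $d=3$.
\end{abstract}

\tableofcontents

\section{Introduction}

Project a polytope $\pol P\subset\R^d$ to the plane, using an objective $\bs c$ as first coordinate and a second direction $\bs\omega$ as the other. The upper boundary of the image lifts to a path in the graph of $\pol P$, the \emph{coherent path} captured by $\bs\omega$. The simplex method follows this path under the shadow vertex rule. How long is it when $\pol P$ is random, and how does its length fluctuate?

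Expected lengths were studied by Borgwardt \cite{Bor87} for polytopes with random facets. For polytopes with random vertices, the question is about random polygons, whose expected number of edges goes back to R\'enyi and Sulanke \cite{RS63} and Carnal \cite{Car70}. Groeneboom \cite{Gro88} proved a central limit theorem for uniform points in a disk by means of a strongly mixing Markov process, and Khamdamov \cite{Kha20} applied this method to other laws on the disk. For uniform points in more general convex bodies, see Reitzner \cite{Rei05}, Vu \cite{Vu06} and Pardon \cite{Par11,Par12}; the optimal rate, uniformly over planar bodies, is due to Th\"ale \cite{Tha26}.

Juhnke and Poullot \cite{JP25}, starting from a question of De Loera on unimodality, treated coherent paths on random polytopes inscribed in a sphere. We prove their main result \cite[Theorem 5.1]{JP25} in the following form.

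\begin{thmUniv}\label{thm:main}
Let $d\ge3$ and $\alpha=\frac1{d-1}$. Let $Z_1,\dots,Z_n$ be independent uniform points on $\Sph^{d-1}$. Let $\bs c,\bs\omega\in\R^d$ be linearly independent, and either deterministic or drawn independently of the points. Let $L_n$ be the length of the coherent $\bs c$-monotone path captured by $\bs\omega$ on $\pol P_n=\conv(Z_1,\dots,Z_n)$. Then
\[
\frac{L_n-\E L_n}{\sqrt{\Var L_n}}\xrightarrow[n\to\infty]{}\mathcal N(0,1)\qquad\text{in distribution.}
\]
Moreover, there are $c,c',c''>0$, depending only on $d$, such that $\E L_n\sim c\,n^\alpha$ and, for large $n$,
\[
c'\,(\log n)^{\alpha-1}\,n^\alpha\ \le\ \Var L_n\ \le\ c''\,(\log n)^{2-\alpha}\,n^\alpha .
\]
\end{thmUniv}

This contains the statement of \cite{JP25}, which has $d\ge4$, the lower bound $c'n^{\alpha-a}$ for every $a>0$, and the upper bound $c''(\log n)^{3-\alpha}n^\alpha$. We do not pursue rates of convergence or the exact logarithmic factors. For the number of \emph{all} edges of the projected polygon, Fodor and Gr\"unfelder \cite{FG25} showed that the variance has order exactly $n^\alpha$.

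The proof in \cite{JP25} imports the expectation from \cite{KTZ20}. It bounds the variance from below by building four-point configurations in small caps, and from above with floating bodies, visibility regions and the Efron--Stein inequality. It then estimates first and second order differences, in order to apply a normal approximation bound that rests on Stein's method \cite{LRP17,SZ25}. We need none of these tools. We draw a Poisson number of points and make three observations.
\begin{enumerate}
\item[(a)] Grouped by the direction of their normals, the edges give a sum of $1$-dependent terms of size $O(\log n)$. This bounds the variance from above, and reduces asymptotic normality to a lower bound on the variance.
\item[(b)] The expected length grows like $n^\alpha$. Differentiating the formula for it shows that the length has covariance of order $n^\alpha$ with the number of points. Up to logarithms only $n^\alpha$ points matter, so the Cauchy--Schwarz inequality gives the lower bound.
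\item[(c)] These points lie in a set of measure $o(1)$. On such a set, the law of $n$ points is at most $1+o(1)$ times the Poisson law. This transfers the limit law, the expectation and the variance to exactly $n$ points, with no further geometry.
\end{enumerate}

Step (a) is a known idea. Poisson points and local dependence are used in \cite{Rei05}, and edges are grouped by direction in \cite{Par11} and, for shadows of the polar polytope, in \cite{BDGHL21}. The main savings come from (b) and (c). Step (b) replaces the local constructions of \cite{Rei05,JP25}. Step (c) replaces the concentration estimates of \cite{Vu06} and the comparison of variance integrals in \cite{Par12}. The inequalities behind both steps are classical. The first is the Cram\'er--Rao bound, which also follows from the first term of the Fock space expansion of the variance \cite{LP11}. The second bounds the ratio of binomial to Poisson probabilities; see \cite{DSW21} and the references there.

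\section{Preliminaries}\label{sec:prelim}

\subsection*{On coherent paths}

For linearly independent $\bs c,\bs\omega\in\R^d$, set $\pi_{\bs c,\bs\omega}(\bs x)=(\langle\bs x,\bs c\rangle,\langle\bs x,\bs\omega\rangle)$. An edge of the polygon $\pi_{\bs c,\bs\omega}(\pol P)$ is \emph{upper} if its outer normal has positive second coordinate. A path in the graph of $\pol P$ along which $\langle\cdot,\bs c\rangle$ increases is \emph{captured} by $\bs\omega$ if its image is the union of the upper edges. Its \emph{length} is the number of its edges.

\subsection*{On sums of $1$-dependent variables}

Limits are taken as $n\to\infty$ unless stated otherwise, and we often omit the dependence on $n$. The letters $c,c'$ denote positive constants that depend only on $d$ and may change between occurrences. We write $\|Y\|_p=(\E|Y|^p)^{1/p}$, and call $Y$ \emph{asymptotically normal} if $(Y-\E Y)/\sqrt{\Var Y}\to\mathcal N(0,1)$ in distribution.

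\emph{Lyapunov's theorem} \cite[Theorem 27.3]{Bil95} says that a sum $Y=\sum_iY_i$ of independent centered variables is asymptotically normal if $\sum_i\E|Y_i|^3=o\bigl((\Var Y)^{3/2}\bigr)$. Variables $\xi_1,\dots,\xi_m$ are \emph{$1$-dependent} if $(\xi_i)_{i<j}$ is independent of $(\xi_i)_{i>j}$ for every $j$. Bernstein's blocking argument, as in \cite{HR48}, reduces this case to the independent one.

\begin{lemma}\label{lem:blocks}
Let $\xi_1,\dots,\xi_m$ be $1$-dependent with $\|\xi_j-\E\xi_j\|_3\le b$ for all $j$. Put $Y=\sum_j\xi_j$ and $\sigma^2=\Var Y$.
\begin{enumerate}
\item[(1)] We have $\sigma^2\le3mb^2$.
\item[(2)] If $m\to\infty$ and $m^{6/7}b^2=o(\sigma^2)$, then $Y$ is asymptotically normal.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The covariance of $\xi_i$ and $\xi_j$ is at most $b^2$, and it vanishes if $|i-j|\ge2$.

(2) Assume that the $\xi_j$ are centered. Let $q=\lceil m^{1/7}\rceil\ge2$, and let $R$ be the sum of the $\xi_j$ with $j$ divisible by $q$. Then $\E R^2\le mb^2/q=o(\sigma^2)$, so $\Var(Y-R)\sim\sigma^2$, and it suffices to treat $Y-R$. The remaining indices form at most $2m/q$ runs of fewer than $q$ consecutive integers. The sums $Y_i$ over these runs are independent, with $\|Y_i\|_3\le qb$. Hence
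\[
\sum_i\E|Y_i|^3\le2mq^2b^3\le8\,(m^{6/7}b^2)^{3/2}=o(\sigma^3),
\]
and Lyapunov's theorem applies.
\end{proof}

\subsection*{On Poisson samples}

Let $X_1,X_2,\dots$ be independent points in the plane with a common atomless law $\mu$, and put $\X_k=\{X_1,\dots,X_k\}$. Let $N$ be a Poisson variable of mean $n$, independent of the points. Then $\X_N$ is a Poisson process: its restrictions to disjoint Borel sets are independent, and $|\X_N\cap A|$ is Poisson of mean $n\mu(A)$ \cite[Chapters 3 and 5]{LP17}. A measurable function $f$ of finite point sets is \emph{determined by} $A$ if $f(\X)=f(\X\cap A)$ for all $\X$.

\begin{lemma}\label{lem:transfer}
Let $f=f_n$ be determined by a set $A=A_n$ with $\mu(A)\to0$. Suppose that $f(\X_N)$ is asymptotically normal, with variance $\sigma^2\in(0,\infty)$. Then $f(\X_n)$ is asymptotically normal, and
\[
\E f(\X_n)=\E f(\X_N)+o(\sigma),\qquad\Var f(\X_n)\sim\sigma^2 .
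\]
\end{lemma}

\begin{proof}
The number $N'=|\X_N\setminus A|$ is Poisson of mean $n(1-\mu(A))\sim n$, and is independent of $\X_N\cap A$. So, given $\X_N\cap A$, the event $N=n$ has probability at most $\max_k\PP(N'=k)$. For every $\psi\ge0$ determined by $A$, it follows that
\begin{equation}\label{eq:domination}
\E\psi(\X_n)=\frac{\E\bigl[\psi(\X_N)\mathbf 1(N=n)\bigr]}{\PP(N=n)}\le\rho_n\,\E\psi(\X_N),
\qquad\text{where }\rho_n=\frac{\max_k\PP(N'=k)}{\PP(N=n)} .
\end{equation}
The largest atom of the Poisson law of mean $\lambda$ is at $\lfloor\lambda\rfloor$, and by Stirling's formula its mass is $\sim(2\pi\lambda)^{-1/2}$ as $\lambda\to\infty$. Thus $\rho_n\to1$.

Let $w=(f-\E f(\X_N))/\sigma$ and $W=w(\X_n)$, and let $\Phi$ be the standard normal distribution function. Applying \eqref{eq:domination} to $\mathbf 1(w\le z)$, $\mathbf 1(w>z)$ and $w^2$ gives
\[
\limsup\PP(W\le z)\le\Phi(z),\qquad\limsup\PP(W>z)\le1-\Phi(z),\qquad\limsup\E W^2\le1 .
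\]
By the first two inequalities, $W\to\mathcal N(0,1)$ in distribution. By the third, $W$ is uniformly integrable, so $\E W\to0$. Fatou's lemma gives $\liminf\E W^2\ge1$, so $\Var W\to1$. All three claims follow.
\end{proof}

\section{Random coherent paths}

Section~\ref{ssec:model} turns $L_n$ into a count of empty caps in the disk. Section~\ref{ssec:short} studies this count for a Poisson sample. The proof of Theorem~\ref{thm:main} is completed in Section~\ref{sssec:clt}.

\subsection{The probabilistic model}\label{ssec:model}

We condition on $\bs c$ and $\bs\omega$. Applying Gram--Schmidt to $(\bs c,\bs\omega)$ composes $\pi_{\bs c,\bs\omega}$ with a map $(x_1,x_2)\mapsto(a_1x_1,\,a_2x_2+a_3x_1)$, where $a_1,a_2>0$, and such a map preserves upper edges. By rotational invariance, the law of $L_n$ therefore does not depend on $(\bs c,\bs\omega)$, and we may take $(\bs c,\bs\omega)=(\bs e_1,\bs e_2)$.

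Let $X_i$ be the projection of $Z_i$ to the unit disk $\B$, and let $\mu$ be its law. Write the points of $\Sph^{d-1}$ as $(\bs u\cos\phi,\bs w\sin\phi)$, with $\bs u\in\Sph^1$, $\bs w\in\Sph^{d-3}$ and $0\le\phi\le\frac\pi2$. The surface element is $\cos\phi\,\sin^{d-3}\phi\dd\phi\dd\bs u\dd\bs w$, while the area element at $\bs x=\bs u\cos\phi$ is $\cos\phi\,\sin\phi\dd\phi\dd\bs u$. So $\mu$ has the familiar beta density
\begin{equation}\label{eq:beta}
c\,\sin^{d-4}\phi=c\,(1-\|\bs x\|^2)^{(d-4)/2}.
\end{equation}
Almost surely, the $X_i$ lie in the open disk, have distinct first coordinates, and no three of them are collinear. Each edge of $\conv\X_n$ then lifts to a face of $\pol P_n$ with exactly two vertices. Hence $L_n$ is the number of upper edges of $\conv\X_n$.

\begin{definition}
Let $\bs u_\theta=(\cos\theta,\sin\theta)$. The \emph{cap} of \emph{direction} $\theta\in[0,2\pi)$ and \emph{angle} $t\in(0,\pi)$ is
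\[
\pol C(\theta,t)=\{\bs x\in\B~;~\langle\bs x,\bs u_\theta\rangle>\cos t\}.
\]
For distinct $\bs x,\bs y$ in the open disk, $\pol C_{\bs x,\bs y}$ is the cap to the right of the line directed from $\bs x$ to $\bs y$. An \emph{edge} of a finite set $\X$ is an ordered pair $(\bs x,\bs y)$ of distinct points of $\X$ with $\pol C_{\bs x,\bs y}\cap\X=\varnothing$.
\end{definition}

For $\X$ in general position, these are the edges of $\conv\X$, oriented counterclockwise (a segment is traversed both ways). In particular, each point starts at most one edge. An edge is upper when the direction of its cap lies in $(0,\pi)$.

The preimage of $\pol C(\theta,t)$ in $\Sph^{d-1}$ is the open geodesic ball of radius $t$ around $(\bs u_\theta,\bs 0)$. So the \emph{mass} of this cap is
\begin{equation}\label{eq:mass}
F(t):=\mu\bigl(\pol C(\theta,t)\bigr)=c\int_0^t\sin^{d-2}s\dd s,\qquad\text{and}\qquad F(t)\sim c'\,t^{d-1}\ \text{ as }t\to0 .
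\end{equation}

\begin{lemma}\label{lem:cap}
The direction of $\pol C_{X_1,X_2}$ is uniform and independent of its mass. The mass has a density $g$ with $g(v)\sim\kappa\,v^{1-\alpha}$ as $v\to0$, for a constant $\kappa>0$.
\end{lemma}

\begin{proof}
If $\pol C_{\bs x,\bs y}=\pol C(\theta,t)$, then $\bs x=h\bs u_\theta+r\bs u_{\theta+\pi/2}$ and $\bs y=h\bs u_\theta+r'\bs u_{\theta+\pi/2}$, with $h=\cos t$ and $r<r'$. In these coordinates, $\mathrm d\bs x\dd\bs y=(r'-r)\dd r\dd r'\dd h\dd\theta$. Substitute $r=s\sin t$ and $r'=s'\sin t$, where $-1<s<s'<1$. As $1-\|\bs x\|^2=(1-s^2)\sin^2t$, and likewise for $\bs y$, each of the two densities \eqref{eq:beta} contributes a factor $\sin^{d-4}t$. Each of $r'-r$, $\mathrm dr$, $\mathrm dr'$ and $\mathrm dh$ contributes a factor $\sin t$. Integrating over $s$ and $s'$, we find that $(\theta,t)$ has density $c\,\sin^{2d-4}t$. This proves the first claim. By \eqref{eq:mass}, as $t\to0$,
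\[
g(F(t))=\frac{2\pi c\,\sin^{2d-4}t}{F'(t)}=c'\sin^{d-2}t\sim\kappa\,F(t)^{1-\alpha}.\qedhere
\]
\end{proof}

\subsection{The number of short upper edges}\label{ssec:short}

From now on $n$ is large. Let $m$ be the largest integer with $F(\frac\pi{2m})\ge5\frac{\log n}n$, and put $\delta=\frac\pi{2m}$ and $\eps=F(\delta)$. By \eqref{eq:mass},
\begin{equation}\label{eq:scales}
m\sim c\Bigl(\frac n{\log n}\Bigr)^{\alpha},\qquad n\eps\sim5\log n,\qquad nF(2\delta)\sim c'\log n .
\end{equation}

\begin{definition}
An edge is \emph{short} if its cap has angle less than $\delta$, or equivalently mass less than $\eps$. Let $S(\X)$ be the number of short upper edges of $\X$, and write $S_k=S(\X_k)$.
\end{definition}

The threshold $\delta$ depends on $n$ but not on $k$. Given $X_1$ and $X_2$, if their cap has mass $v$, then $(X_1,X_2)$ is an edge of $\X_k$ with probability $(1-v)^{k-2}$. Since $0\le L_n-S_n\le n$, a union bound over all pairs gives
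\begin{equation}\label{eq:long}
\E(L_n-S_n)^2\le n^2\,\PP(L_n\ne S_n)\le n^4(1-\eps)^{n-2}=O(1/n).
\end{equation}
So it is enough to study $S_n$. We begin with its Poisson version $S_N$.

\subsubsection{Expectation}

We count empty caps as in \cite{RS63}, and then differentiate the result.

\begin{proposition}\label{prop:mean}
Let $\gamma=\frac\kappa2\,\Gamma(2-\alpha)$. Then $\E S_N\sim\gamma\,n^\alpha$ and $\Cov(S_N,N)\sim\alpha\gamma\,n^\alpha$.
\end{proposition}

\begin{proof}
There are $k(k-1)$ ordered pairs in $\X_k$. By Lemma~\ref{lem:cap}, the cap of each has its direction in $(0,\pi)$ with probability $\frac12$, independently of its mass. So $\E S_k=\binom k2\int_0^\eps(1-v)^{k-2}g(v)\dd v$, and for every $\lambda>0$,
\begin{equation}\label{eq:mean}
\sum_{k\ge0}e^{-\lambda}\frac{\lambda^k}{k!}\,\E S_k=\frac{\lambda^2}2\int_0^\eps e^{-\lambda v}g(v)\dd v .
\end{equation}
Keeping $\eps$ fixed, apply $\lambda\frac{\mathrm d}{\mathrm d\lambda}$ to both sides. On the left this multiplies the $k$-th term by $k-\lambda$; termwise differentiation is allowed because $0\le S_k\le k$. At $\lambda=n$, identity \eqref{eq:mean} and its derivative read
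\[
\E S_N=J_0,\qquad\Cov(S_N,N)=2J_0-J_1,\qquad\text{where }J_i=\frac{n^2}2\int_0^\eps(nv)^ie^{-nv}g(v)\dd v .
\]
Since $\eps\to0$ and $n\eps\to\infty$, Lemma~\ref{lem:cap} and the substitution $w=nv$ give
\[
J_i\sim\frac\kappa2\,n^\alpha\int_0^{n\eps}w^{i+1-\alpha}e^{-w}\dd w\sim\frac\kappa2\,\Gamma(i+2-\alpha)\,n^\alpha .
\]
Thus $J_0\sim\gamma n^\alpha$ and $J_1\sim(2-\alpha)\gamma n^\alpha$.
\end{proof}

\subsubsection{Variance}

\paragraph{Grouping edges by direction}
Split $[0,\pi)$ into the intervals $I_j=[(2j-2)\delta,\,2j\delta)$, for $1\le j\le m$. Let $\xi_j$ count the short upper edges of $\X_N$ whose cap has direction in $I_j$, so that $S_N=\xi_1+\dots+\xi_m$. Put
\[
\pol D_j=\pol C\bigl((2j-1)\delta,\,2\delta\bigr),\qquad A=\pol D_1\cup\dots\cup\pol D_m .
\]

\begin{lemma}\label{lem:local}
The function $S$ is determined by $A$, and $n\mu(A)=O(m\log n)$. The variables $\xi_1,\dots,\xi_m$ are $1$-dependent, and $\max_j\|\xi_j-\E\xi_j\|_3=O(\log n)$.
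\end{lemma}

\begin{proof}
View caps as geodesic balls on the sphere and use the triangle inequality. If $\theta\in I_j$ and $t<\delta$, then the closure of $\pol C(\theta,t)$ lies in $\pol D_j$. So a pair with such a cap lies in $\pol D_j$, and whether it is an edge depends only on the points in $\pol D_j$. Hence $S$ is determined by $A$, and $\xi_j$ is a function of $\X_N\cap\pol D_j$. Also $n\mu(A)\le mnF(2\delta)=O(m\log n)$ by \eqref{eq:scales}.

If $|i-j|\ge2$, the centers of $\pol D_i$ and $\pol D_j$ are at geodesic distance $2|i-j|\delta\ge4\delta$, so these caps are disjoint. Therefore $\bigcup_{i<j}\pol D_i$ and $\bigcup_{i>j}\pol D_i$ are disjoint for every $j$, which gives $1$-dependence.

Each point starts at most one edge, so $0\le\xi_j\le|\X_N\cap\pol D_j|$. The right-hand side is Poisson of mean $\lambda=nF(2\delta)$, and its third moment is $\lambda^3+3\lambda^2+\lambda=O((\log n)^3)$.
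\end{proof}

\paragraph{Upper and lower bounds on the variance}
The upper bound comes from $1$-dependence, and the lower bound from the covariance in Proposition~\ref{prop:mean}.

\begin{corollary}\label{cor:var}
For large $n$, we have $c\,(\log n)^{\alpha-1}n^\alpha\le\Var S_N\le c'\,(\log n)^{2-\alpha}n^\alpha$.
\end{corollary}

\begin{proof}
Lemmas~\ref{lem:blocks}(1) and~\ref{lem:local} give $\Var S_N=O(m(\log n)^2)$.

For the lower bound, let $K=|\X_N\cap A|$. As $S$ is determined by $A$, the variable $N-K$ is independent of $S_N$, so $\Cov(S_N,K)=\Cov(S_N,N)$. By the Cauchy--Schwarz inequality, Proposition~\ref{prop:mean} and Lemma~\ref{lem:local},
\[
\Var S_N\ \ge\ \frac{\Cov(S_N,K)^2}{\Var K}\ =\ \frac{\Cov(S_N,N)^2}{n\mu(A)}\ \ge\ c\,\frac{n^{2\alpha}}{m\log n}.
\]
Inserting the order of $m$ from \eqref{eq:scales} gives both bounds.
\end{proof}

\subsubsection{Central limit theorem}\label{sssec:clt}

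\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\sigma^2=\Var S_N$. By \eqref{eq:scales} and Corollary~\ref{cor:var}, we have $m^{6/7}(\log n)^2=o(\sigma^2)$. So $S_N$ is asymptotically normal, by Lemmas~\ref{lem:blocks}(2) and~\ref{lem:local}.

The function $S$ is determined by $A$, and $\mu(A)=O\bigl(\frac{m\log n}n\bigr)\to0$ because $\alpha<1$. By Lemma~\ref{lem:transfer}, $S_n$ is asymptotically normal, with expectation $\E S_N+o(\sigma)$ and variance $\sim\sigma^2$. The same three statements hold for $L_n$, since $\|L_n-S_n\|_2\to0$ by \eqref{eq:long}, while $\sigma\to\infty$.

The bounds on $\Var L_n$ now follow from Corollary~\ref{cor:var}. That corollary also gives $\sigma=o(n^\alpha)$, so $\E L_n\sim\gamma\,n^\alpha$ by Proposition~\ref{prop:mean}.
\end{proof}

\subsection*{An open problem}

Theorem~\ref{thm:main} concerns the path captured by a single $\bs\omega$. It does not count all coherent paths of $\pol P_n$, and our argument leaves the following question of \cite{JP25} untouched.

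\begin{problem}
Let $N^{\mathrm{coh}}_\ell$ count the coherent $\bs e_1$-monotone paths of length $\ell$ on $\pol P_n$. Is $(N^{\mathrm{coh}}_\ell)_\ell$ unimodal with probability tending to $1$?
\end{problem}

\subsection{Cheat sheet}

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l}
quantity & meaning & size, with $\alpha=\frac1{d-1}$\\ \hline
$g(v)$ & density of the mass of $\pol C_{X_1,X_2}$ & $\sim\kappa\,v^{1-\alpha}$ as $v\to0$\\
$\eps$ & mass threshold for short edges & $\sim5(\log n)/n$\\
$m$ & number of groups of directions & $\sim c\,(n/\log n)^\alpha$\\
$\E S_N$ & mean number of short upper edges & $\sim\gamma\,n^\alpha$\\
$\Cov(S_N,N)$ & covariance with the number of points & $\sim\alpha\gamma\,n^\alpha$\\
$n\mu(A)$ & mean number of points that matter & $O(m\log n)$
\end{tabular}
\end{center}

\begin{thebibliography}{BDGHL21}
\small

\bibitem[BDGHL21]{BDGHL21} G.~Bonnet, D.~Dadush, U.~Grupel, S.~Huiberts and G.~Livshyts. Asymptotic bounds on the combinatorial diameter of random polytopes. arXiv:2112.13027.

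\bibitem[Bil95]{Bil95} P.~Billingsley. \emph{Probability and Measure}. Third edition, Wiley, 1995.

\bibitem[Bor87]{Bor87} K.-H.~Borgwardt. \emph{The Simplex Method: A Probabilistic Analysis}. Springer, 1987.

\bibitem[Car70]{Car70} H.~Carnal. Die konvexe H\"ulle von $n$ rotationssymmetrisch verteilten Punkten. \emph{Z. Wahrsch. Verw. Gebiete}, 15:168--176, 1970.

\bibitem[DSW21]{DSW21} L.~D\"umbgen, R.~Samworth and J.~Wellner. Bounding distributional errors via density ratios. \emph{Bernoulli}, 27, 2021. arXiv:1905.03009.

\bibitem[FG25]{FG25} F.~Fodor and B.~Gr\"unfelder. Variances and central limit theorems for random beta-polytopes and in other geometric models. arXiv:2508.21392.

\bibitem[Gro88]{Gro88} P.~Groeneboom. Limit theorems for convex hulls. \emph{Probab. Theory Related Fields}, 79:327--368, 1988.

\bibitem[HR48]{HR48} W.~Hoeffding and H.~Robbins. The central limit theorem for dependent random variables. \emph{Duke Math. J.}, 15:773--780, 1948.

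\bibitem[JP25]{JP25} M.~Juhnke and G.~Poullot. Unimodality of the number of paths per length on polytopes: Examples, counterexamples, and a central limit theorem. arXiv:2504.20739.

\bibitem[Kha20]{Kha20} I.~M.~Khamdamov. On limit theorem for the number of vertices of the convex hulls in a unit disk. \emph{J. Sib. Fed. Univ. Math. Phys.}, 13:275--284, 2020.

\bibitem[KTZ20]{KTZ20} Z.~Kabluchko, C.~Th\"ale and D.~Zaporozhets. Beta polytopes and Poisson polyhedra: $f$-vectors and angles. \emph{Adv. Math.}, 374:107333, 2020.

\bibitem[LP11]{LP11} G.~Last and M.~Penrose. Poisson process Fock space representation, chaos expansion and covariance inequalities. \emph{Probab. Theory Related Fields}, 150:663--690, 2011.

\bibitem[LP17]{LP17} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

\bibitem[LRP17]{LRP17} R.~Lachi\`eze-Rey and G.~Peccati. New Berry--Esseen bounds for functionals of binomial point processes. \emph{Ann. Appl. Probab.}, 27:1992--2031, 2017.

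\bibitem[Par11]{Par11} J.~Pardon. Central limit theorems for random polygons in an arbitrary convex set. \emph{Ann. Probab.}, 39:881--903, 2011.

\bibitem[Par12]{Par12} J.~Pardon. Central limit theorems for uniform model random polygons. \emph{J. Theoret. Probab.}, 25:823--833, 2012.

\bibitem[Rei05]{Rei05} M.~Reitzner. Central limit theorems for random polytopes. \emph{Probab. Theory Related Fields}, 133:483--507, 2005.

\bibitem[RS63]{RS63} A.~R\'enyi and R.~Sulanke. \"Uber die konvexe H\"ulle von $n$ zuf\"allig gew\"ahlten Punkten. \emph{Z. Wahrsch. Verw. Gebiete}, 2:75--84, 1963.

\bibitem[SZ25]{SZ25} Q.-M.~Shao and Z.-S.~Zhang. Berry--Esseen bounds for functionals of independent random variables. \emph{Stochastic Process. Appl.}, 183:104574, 2025.

\bibitem[Th\"a26]{Tha26} C.~Th\"ale. Uniform Berry--Esseen bounds for random polygons. arXiv:2612.00369.

\bibitem[Vu06]{Vu06} V.~Vu. Central limit theorems for random polytopes in a smooth convex set. \emph{Adv. Math.}, 207:221--243, 2006.

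\end{thebibliography}

\end{document}
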